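\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Improving Razmyslov's bound by a constant factor]{A constant-factor improvement of Razmyslov's bound for nil algebras and matrix invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(n)$ be the least $m$ such that, for associative algebras in characteristic zero, the identity $x^n=0$ implies $x_1\cdots x_m=0$. It is also the sharp degree bound for generators of the invariants of any number of $n\times n$ matrices. Razmyslov proved $N(n)\le n^2$ in 1974, and this was recently lowered to $n^2-2$. We prove $N(n)\le\gamma(n+1)^2$ with an explicit constant $\gamma\approx0.703$. We also prove $N(n)\le(4n^2-2)/5$ for $n\ge3$, and $N(5)\le17$. The main tool is a monotonicity theorem for spectral measures of Jucys--Murphy elements on linear combinations of long cycles.
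\end{abstract}

\maketitle

\section{Introduction}

All algebras are associative, not necessarily unital, over a field of characteristic zero. By the Dubnov--Ivanov--Nagata--Higman theorem, the identity $x^n=0$ implies $x_1\cdots x_m=0$ for some $m$. Let $N(n)$ be the least such $m$.

By results of Procesi, Razmyslov and Formanek \cite{P,R,F} (see also \cite[Theorem 2.7]{D}), the invariants of $d$ matrices of size $n\times n$ under simultaneous conjugation are generated by the traces of products of at most $N(n)$ of the matrices. This bound is sharp for large $d$.

\subsection*{Previous results}
Razmyslov \cite{R} proved $N(n)\le n^2$ in 1974. Kuzmin \cite{Ku} proved $N(n)\ge n(n+1)/2$ in 1975 and conjectured equality. The conjecture is known for $n\le4$, the case $n=4$ being a computer calculation of Vaughan-Lee \cite{VL}. Higman's recursion $N(n)\le2N(n-1)+1$ \cite{H} then gives $N(5)\le21$.

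To our knowledge, the only general improvement of Razmyslov's bound is Goel's recent theorem \cite{G} that $N(n)\le n^2-2$ for $n\ge3$. In particular, it has been open whether the leading coefficient $1$ can be lowered.

\subsection*{New results}
We show that it can. Put
\begin{equation}\label{eq:gamma}
h(s)=\frac1s-\frac{2}{s-\log(1-s)},\qquad
\gamma=\exp\Bigl(-\int_0^1h(s)\,ds\Bigr).
\end{equation}
The function $h$ extends continuously to $[0,1]$, with $h(0)=1/4$ and $h(1)=1$. Numerically $\gamma\approx0.703$.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] $N(n)\le\gamma(n+1)^2<\frac57(n+1)^2$ for all $n\ge2$.
\item[(b)] $N(n)\le(4n^2-2)/5$ for all $n\ge3$.
\item[(c)] $N(5)\le17$.
\end{enumerate}
\end{theorem}

\begin{corollary}
For $n\ge3$ and every $d$, the invariants of $d$ matrices of size $n\times n$ are generated by traces of products of length at most
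\[
\min\{\gamma(n+1)^2,\ (4n^2-2)/5\}.
\]
For $n=5$, length $17$ suffices.
\end{corollary}

The theorem improves the upper bound for every $n\ge5$, that is, in every case where $N(n)$ is unknown. For example:
\[
\begin{array}{l|cccccc}
n&5&6&7&8&9&10\\ \hline
\text{Kuzmin's lower bound}&15&21&28&36&45&55\\
\text{new upper bound}&17&28&38&50&64&79\\
\text{previous upper bound}&21&34&47&62&79&98
\end{array}
\]
We do not prove Kuzmin's conjecture, which predicts the leading coefficient $1/2$.

\subsection*{Method}
Representation theory is also used in the approach of Aslaksen, Drensky and Sadikova \cite{ADS} to invariants of two $3\times3$ matrices. Instead of rewriting traces, they decompose spaces of formal traces into irreducible modules and use the restrictions on the constituents that can occur. In the multilinear setting, the single traces of degree $m$ correspond to the $m$-cycles in the group algebra of $S_m$.

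In \cite{ADS} the group acts on the variables. We use left multiplication in the group algebra, as in the criterion of Razmyslov and Formanek \cite{R,F}. If $m\le N(n)$, then some nonzero combination of $m$-cycles involves only Young diagrams inside the $n\times n$ square. This gives $m\le n^2$. Goel \cite{G} excludes $m=n^2$ and $m=n^2-1$, where only one diagram fits, using Jucys--Murphy elements in the second case.

Our new step is an inequality for the whole distribution of diagrams that occur. We contract longer and longer paths in the $m$-cycles and obtain probability measures $\mu_0,\dots,\mu_{m-1}$. The first describes the contents of the corners of the diagrams, and their sum describes the contents of all cells. We show that the second moments and Cauchy transforms of the $\mu_r$ decrease with $r$. A formula of Kerov turns this into a differential inequality, which we integrate. No proof uses a computer.

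\section{Reduction to long cycles}

Permutations are composed from right to left, and $[m]=\{1,\dots,m\}$. The content of the cell $\square$ in row $i$ and column $j$ of a diagram is $c(\square)=j-i$. For $g\colon\mathbb Z\to\R$ put
\[
g[\lambda]=\sum_{\square\in\lambda}g(c(\square)).
\]
We write $\nu\nearrow\lambda$ if $\nu$ is obtained from $\lambda$ by removing one cell, denoted $\lambda/\nu$.

Let $\Omega$ be a finite set. Let $S^\lambda$, for $\lambda\vdash|\Omega|$, be the irreducible real representations of $\Sym(\Omega)$. They are absolutely irreducible, and we write $\dim\lambda=\dim S^\lambda$. We use three standard facts \cite{JK,OV}.

\begin{enumerate}
\item[(R1)] For $p\in\Omega$, the restriction of $S^\lambda$ to $\Sym(\Omega\setminus\{p\})$ is $\bigoplus_{\nu\nearrow\lambda}S^\nu$. The Jucys--Murphy element
\[
J_{p,\Omega}=\sum_{j\in\Omega\setminus\{p\}}(p\ j)
\]
acts on the summand $S^\nu$ as the scalar $c(\lambda/\nu)$.
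\item[(R2)] $S^\lambda\otimes\sgn\cong S^{\lambda'}$, where $\lambda'$ is the transposed diagram.
\item[(R3)] If $\lambda$ has $k$ rows and $l_i=\lambda_i+k-i$, then
\[
\dim\lambda=|\lambda|!\,\prod_{i<j}(l_i-l_j)\Big/\prod_i l_i!.
\]
\end{enumerate}

By (R1), $J_{p,\Omega}$ is diagonalizable with integer eigenvalues. So $g(J_{p,\Omega})$ is a well-defined element of the group algebra for every $g\colon\mathbb Z\to\R$. Let $Z_g(\Omega)$ be the central element that acts on $S^\lambda$ as $g[\lambda]$. Then (R1) gives
\begin{equation}\label{eq:Z}
Z_g(\Omega)=Z_g(\Omega\setminus\{p\})+g(J_{p,\Omega}).
\end{equation}

For a $\Sym(\Omega)$-module $V$, let $V^{\le n}$ be the sum of its isotypic components with $\lambda_1\le n$. All eigenvalues of $J_{p,\Omega}$ on $V^{\le n}$ are at most $n-1$. For $B\subseteq\Omega$ put $e_B=\sum_{\tau\in\Sym(B)}\tau$.

\begin{lemma}\label{lem:width}
A vector $v\in V$ lies in $V^{\le n}$ if and only if $e_Bv=0$ for all $B\subseteq\Omega$ with $|B|=n+1$.
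\end{lemma}

\begin{proof}
If $|\Omega|\le n$, both conditions always hold. Otherwise, $e_B$ annihilates $S^\lambda$ exactly when the restriction of $S^\lambda$ to $\Sym(B)$ has no trivial constituent. By the branching rule, this means $\lambda_1\le n$. Conjugation permutes the $e_B$, so their common kernel in $V$ is a submodule. It therefore equals $V^{\le n}$.
\end{proof}

We regard $\R[S_m]$ as a module under left multiplication, with the inner product for which the permutations are orthonormal. We write its elements as $f=\sum_\sigma f(\sigma)\sigma$. The next lemma is known \cite{R,F,G}; we include a proof for completeness.

\begin{lemma}\label{lem:reduction}
If $2\le m\le N(n)$, then $\R[S_m]^{\le n}$ contains a nonzero element supported on the $m$-cycles.
\end{lemma}

\begin{proof}
Consider the rational vector space of multilinear polynomials in $x_1,\dots,x_{m-1}$. Let $I$ be the subspace spanned by those of the form
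\begin{equation}\label{eq:consequence}
v\Bigl(\sum_{\pi\in S_n}w_{\pi(1)}\cdots w_{\pi(n)}\Bigr)u,
\end{equation}
where the $w_i$ are nonempty words and $u,v$ are possibly empty words. By linearization, these are consequences of $x^n=0$. Since $m-1<N(n)$, we have $x_1\cdots x_{m-1}\notin I$. Choose a nonzero linear functional $\varphi$ vanishing on $I$. Define
\[
f\bigl((m\ i_1\ \dots\ i_{m-1})\bigr)=\varphi(x_{i_1}\cdots x_{i_{m-1}}),
\]
and let $f$ vanish on all other permutations.

By Lemma~\ref{lem:width}, we must show that $\sum_{\tau\in\Sym(B)}f(\tau\sigma)=0$ whenever $\sigma\in S_m$ and $|B|=n+1$. If some cycle of $\sigma$ misses $B$, then it is a cycle of every $\tau\sigma$, and all terms vanish.

Otherwise, delete the arrows $i\to\sigma(i)$ that end in $B$. This leaves $n+1$ directed paths, each starting at a point of $B$. The permutations $\tau\sigma$ correspond to all the ways of joining the ends of these paths bijectively to their starting points. The $m$-cycles among them correspond to the $n!$ cyclic orders of the paths. Read the paths as words, write the one containing $m$ as $u\,x_m\,v$, and call the others $w_1,\dots,w_n$. The sum is then the value of $\varphi$ on \eqref{eq:consequence}, which is zero.
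\end{proof}

From now on, fix $m$ with $2\le m\le N(n)$ and an element $f$ as in Lemma~\ref{lem:reduction}, normalized by $\|f\|=1$. Its isotypic components $f^\lambda$ are mutually orthogonal. So the numbers $\|f^\lambda\|^2$ form a probability distribution on the partitions of $m$. We write $\E$ for the expectation over $\lambda$ with this distribution.

The linear isometry $\varepsilon\colon\sigma\mapsto\sgn(\sigma)\sigma$ sends $f$ to $(-1)^{m-1}f$. By (R2), the distribution of $\lambda$ is invariant under transposition. Thus only diagrams inside the $n\times n$ square occur.

\section{A monotone sequence of spectral measures}

For $0\le r\le m-1$, let $\mathcal P_r$ be the set of sequences $a=(a_0,\dots,a_r)$ of distinct elements of $[m]$. For $a\in\mathcal P_r$ put
\begin{gather*}
C_a=\{\sigma\in S_m:\ \sigma(a_{i-1})=a_i\text{ for }1\le i\le r\},\\
\Omega_a=[m]\setminus\{a_1,\dots,a_r\},\qquad J_a=J_{a_0,\Omega_a}.
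\end{gather*}
Note that $a_0\in\Omega_a$. Let $V_a\subseteq\R[S_m]$ be the span of $C_a$, and let $f_a$ be the orthogonal projection of $f$ to $V_a$.

The group $\Sym(\Omega_a)$ fixes $a_1,\dots,a_r$, so it acts on $C_a$ by left multiplication. The action is simply transitive, and we always regard $V_a$ as a $\Sym(\Omega_a)$-module. The projection onto $V_a$ commutes with this group. Lemma~\ref{lem:width} therefore gives
\begin{equation}\label{eq:fa}
f_a\in V_a^{\le n}.
\end{equation}

If $j$ is not an entry of $a$, write $aj$ and $ja$ for the sequences obtained by appending and prepending $j$. For $r\le m-2$, an $m$-cycle in $C_a$ cannot send $a_r$ to $a_0$. Hence we have two orthogonal decompositions
\begin{equation}\label{eq:two}
f_a=\sum_{j\notin a}f_{ja}=\sum_{j\notin a}f_{aj}\qquad(r\le m-2).
\end{equation}
The first will give a sum rule, and the second will give monotonicity.

The operator $J_a$ is self-adjoint. Define a positive measure $\mu_r$ on $\mathbb Z$ by its integrals
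\begin{equation}\label{eq:mu}
\mu_r(g)=\frac1m\sum_{a\in\mathcal P_r}\langle f_a,\,g(J_a)f_a\rangle .
\end{equation}

\begin{lemma}\label{lem:basic}
Each $\mu_r$ is a probability measure on $\{-(n-1),\dots,n-1\}$, symmetric about $0$. Moreover $\mu_{m-1}=\delta_0$, $\mu_{m-2}=\frac12(\delta_{-1}+\delta_1)$, and
\begin{equation}\label{eq:mu0}
\mu_0(g)=\E\sum_{\nu\nearrow\lambda}\frac{\dim\nu}{\dim\lambda}\,g(c(\lambda/\nu)).
\end{equation}
\end{lemma}

\begin{proof}
Every $m$-cycle lies in $C_a$ for exactly $m$ sequences $a\in\mathcal P_r$. So $\sum_a\|f_a\|^2=m$, and $\mu_r$ has mass $1$. Since $\varepsilon f_a=\pm f_a$ and $\varepsilon J_a=-J_a\varepsilon$, the measure is symmetric. By \eqref{eq:fa} it has no mass above $n-1$, and hence none below $-(n-1)$.

For $r=m-1$ we have $J_a=0$. For $r=m-2$, the element $J_a$ is a single transposition. This gives $\mu_{m-1}$ and $\mu_{m-2}$.

For $r=0$ we have $f_a=f$. The element $\frac1m\sum_pg(J_{p,[m]})$ is central, because conjugation permutes its summands. Taking its trace on $S^\lambda$ and using (R1), we see that it acts on $S^\lambda$ as the sum over $\nu$ in \eqref{eq:mu0}.
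\end{proof}

\begin{proposition}[Sum rule]\label{prop:sum}
For every $g\colon\mathbb Z\to\R$,
\[
\sum_{r=0}^{m-1}\mu_r(g)=\E\,g[\lambda].
\]
\end{proposition}

\begin{proof}
Put $\Phi_r=\frac1m\sum_{a\in\mathcal P_r}\langle f_a,Z_g(\Omega_a)f_a\rangle$. Then $\Phi_0=\E\,g[\lambda]$ and $\Phi_{m-1}=g(0)=\mu_{m-1}(g)$.

Let $r\le m-2$ and $a\in\mathcal P_r$. For every $j\notin a$ we have $\Omega_{ja}=\Omega_a\setminus\{a_0\}$. The spaces $V_{ja}$ are mutually orthogonal, and each is stable under $\Sym(\Omega_a\setminus\{a_0\})$. By \eqref{eq:Z} and the first decomposition in \eqref{eq:two},
\[
\langle f_a,Z_g(\Omega_a)f_a\rangle
=\langle f_a,g(J_a)f_a\rangle+\sum_{j\notin a}\langle f_{ja},Z_g(\Omega_{ja})f_{ja}\rangle .
\]
Summing over $a$ gives $\Phi_r=\mu_r(g)+\Phi_{r+1}$. Now sum over $r$.
\end{proof}

Put $q(c)=c^2$. For real $z\ge n$, put $g_z(c)=1/(z-c)$ for $c<z$ and $g_z(c)=0$ for $c\ge z$. The latter values never matter.

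\begin{proposition}[Monotonicity]\label{prop:mono}
If $g=q$, or $g=g_z$ with $z\ge n$, then
\[
\mu_0(g)\ge\mu_1(g)\ge\dots\ge\mu_{m-1}(g).
\]
\end{proposition}

\begin{proof}
Fix $r\le m-2$ and $a\in\mathcal P_r$. It suffices to prove
\begin{equation}\label{eq:step}
\langle f_a,g(J_a)f_a\rangle\ge\sum_{j\notin a}\langle f_{aj},g(J_{aj})f_{aj}\rangle .
\end{equation}
Let $W=\bigoplus_{j\notin a}V_{aj}\subseteq V_a$, and let $Q$ be the orthogonal projection onto $W$. Let $A$ be the operator on $W$ that acts as $J_{aj}$ on $V_{aj}$. By \eqref{eq:two}, $f_a\in W$, and the right side of \eqref{eq:step} is $\langle f_a,g(A)f_a\rangle$.

We have $J_a=J_{aj}+(a_0\ j)$. If $\sigma\in C_{aj}$, then $(a_0\ j)\sigma$ sends $a_r$ to $a_0$, so it is orthogonal to $W$. Therefore
\begin{equation}\label{eq:compression}
QJ_a\psi=A\psi\qquad\text{for all }\psi\in W.
\end{equation}
In particular $\|J_af_a\|^2\ge\|Af_a\|^2$, which is \eqref{eq:step} for $g=q$.

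Now let $g=g_z$ with $z>n$. Put
\[
\psi_j=g_z(J_{aj})f_{aj},\qquad \psi=\sum_{j\notin a}\psi_j .
\]
By \eqref{eq:fa}, we have $\psi_j\in V_{aj}^{\le n}$ and $(z-A)\psi=f_a$.

We claim that $\psi\in V_a^{\le n+1}$. Let $B\subseteq\Omega_a$ have $n+2$ elements. For each $j$, choose $B'\subseteq B\setminus\{j\}\subseteq\Omega_{aj}$ with $n+1$ elements. Then $e_{B'}\psi_j=0$ by Lemma~\ref{lem:width}. Since $e_B$ is a left multiple of $e_{B'}$, also $e_B\psi_j=0$. The claim follows from Lemma~\ref{lem:width}.

On $V_a^{\le n+1}$, all eigenvalues of $J_a$ are at most $n$. So $T=z-J_a$ is positive definite on this space, which contains both $f_a$ and $\psi$. Hence
\begin{align*}
0&\le\bigl\langle T^{-1}f_a-\psi,\ T(T^{-1}f_a-\psi)\bigr\rangle\\
&=\langle f_a,T^{-1}f_a\rangle-2\langle f_a,\psi\rangle+\langle\psi,T\psi\rangle .
\end{align*}
By \eqref{eq:compression}, $\langle\psi,T\psi\rangle=\langle\psi,(z-A)\psi\rangle=\langle\psi,f_a\rangle$. Thus $\langle f_a,T^{-1}f_a\rangle\ge\langle f_a,\psi\rangle$, which is \eqref{eq:step}.

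The case $z=n$ follows by continuity, since no $\mu_r$ has mass above $n-1$.
\end{proof}

\section{The first measure}

The measure inside the expectation in \eqref{eq:mu0} is Kerov's cotransition measure. The following is a form of his formula for its Cauchy transform \cite{Ke}.

\begin{lemma}\label{lem:kerov}
For $\lambda\vdash m$, we have the identity of rational functions
\[
z\prod_{\square\in\lambda}\Bigl(1-\frac1{(z-c(\square))^2}\Bigr)
=z-m\sum_{\nu\nearrow\lambda}\frac{\dim\nu}{\dim\lambda}\cdot\frac1{z-c(\lambda/\nu)} .
\]
\end{lemma}

\begin{proof}
Let $\lambda$ have $k$ rows, and put $y_i=\lambda_i-i$ and $l_i=y_i+k$. The product over row $i$ telescopes to
\[
\frac{(z+i)(z-y_i-1)}{(z+i-1)(z-y_i)} .
\]
So the left side equals $(z+k)\prod_{i=1}^k(z-y_i-1)/(z-y_i)$. It has at most simple poles, at the distinct points $y_i$. The residue at $y_i$ is
\[
-l_i\prod_{j\ne i}\frac{l_i-l_j-1}{l_i-l_j}.
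\]
This vanishes if $\lambda_{i+1}=\lambda_i$. Otherwise, by (R3), it equals $-m\dim\nu/\dim\lambda$, where $\nu$ is obtained by removing the last cell of row $i$. That cell has content $y_i$. So the two sides have the same polar parts. Both are $z+O(1/z)$ at infinity, so they are equal.
\end{proof}

Together with \eqref{eq:mu0}, the lemma gives
\begin{equation}\label{eq:cauchy}
m\,\mu_0(g_z)=z-z\,\E\prod_{\square\in\lambda}\Bigl(1-\frac1{(z-c(\square))^2}\Bigr)\qquad(z\ge n).
\end{equation}
Comparing the coefficients of $z^{-3}$ at infinity, we obtain
\begin{equation}\label{eq:second}
m\,\mu_0(q)=3\,\E\,q[\lambda]-\binom m2 .
\end{equation}

At $z=n$ every factor of the product in \eqref{eq:cauchy} is nonnegative, so $m\,\mu_0(g_n)\le n$. By symmetry, $\mu_r(g_n)=n\,\mu_r\bigl(1/(n^2-c^2)\bigr)$, where $c$ is the variable of integration. Proposition~\ref{prop:mono} now gives
\begin{equation}\label{eq:edge}
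\mu_r\Bigl(\frac1{n^2-c^2}\Bigr)\le\frac1m\qquad(0\le r\le m-1).
\end{equation}

\section{Proof of Theorem \ref{thm:main}}

\subsection*{Part (a)}
Take $m=N(n)$. For $z>n$ define
\[
u(z)=\E\sum_{\square\in\lambda}\frac1{z-c(\square)},\qquad w(z)=\frac{u(z)}z .
\]
These functions are smooth and positive, and $z^2w(z)\to m$ as $z\to\infty$.

Propositions \ref{prop:sum} and \ref{prop:mono} give $u(z)\le m\,\mu_0(g_z)$. By \eqref{eq:cauchy},
\begin{equation}\label{eq:key}
1-w(z)\ \ge\ \E\prod_{\square\in\lambda}\Bigl(1-\frac1{(z-c(\square))^2}\Bigr)\ >\ 0 .
\end{equation}
In particular $0<w(z)<1$.

Write $L(s)=-\log(1-s)$ and $\rho=z-n+1>1$. Each number $y=z-c(\square)$ occurring in \eqref{eq:key} is at least $\rho$. Hence
\[
-\log(1-y^{-2})=\log\Bigl(1+\frac1{y^2-1}\Bigr)\le\frac1{y^2-1}\le\frac{y^{-2}}{1-\rho^{-2}} .
\]
Apply $-\log$ to \eqref{eq:key} and use Jensen's inequality. This gives
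\[
L(w)\le\frac1{1-\rho^{-2}}\,\E\sum_{\square\in\lambda}\frac1{(z-c(\square))^2}
=\frac{-u'}{1-\rho^{-2}} .
\]
Since $-zw'=w-u'$ and $w>0$, we get the differential inequality
\begin{equation}\label{eq:ode}
-zw'\ \ge\ (1-\rho^{-2})\bigl(w+L(w)\bigr).
\end{equation}

With $h$ as in \eqref{eq:gamma}, put $H(s)=s\exp\bigl(-\int_0^sh\bigr)$ for $0\le s\le1$. On $(0,1)$ we have
\[
\frac{H'(s)}{H(s)}=\frac2{s+L(s)}>0 .
\]
So $H(s)\le H(1)=\gamma$. Also $H(s)/s\to1$ as $s\to0$, so $z^2H(w(z))\to m$ as $z\to\infty$. By \eqref{eq:ode},
\[
\frac{d}{dz}\log\bigl(z^2H(w(z))\bigr)=\frac2z+\frac{2w'}{w+L(w)}\le\frac2{z(z-n+1)^2}.
\]
Integrate from $z_0>n$ to infinity, use $H\le\gamma$, and let $z_0\to n$. We obtain
\[
m\le\gamma n^2\exp\Bigl(2\int_n^\infty\frac{dz}{z(z-n+1)^2}\Bigr).
\]
Substitute $v=(z-n)/(z-n+1)$. Then $dv=dz/(z-n+1)^2$ and $z\ge n+v$. So the integral is at most $\int_0^1dv/(n+v)=\log(1+1/n)$. This proves $m\le\gamma(n+1)^2$.

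It remains to check that $\gamma<5/7$. On $[0,1)$ we have
\[
L(s)\ge\frac{s(6-3s)}{6-6s+s^2},
\]
because the difference vanishes at $0$ and has derivative $s^4/\bigl((1-s)(6-6s+s^2)^2\bigr)$. It follows that $h(s)\ge(3-s)/(12-9s+s^2)$. Integrating,
\[
\int_0^1h(s)\,ds\ \ge\ \frac12\log3-\frac3{2\sqrt{33}}\log\frac{15+\sqrt{33}}{15-\sqrt{33}}=0.3385\ldots
\]
This exceeds $\log(7/5)=0.3364\ldots$, so $\gamma<5/7$. \qed

\subsection*{Part (b)}
Take $m=N(n)$. We may assume $m>3$, since otherwise the bound is trivial. Put $t=\mu_0(q)$. By Lemma~\ref{lem:basic}, $\mu_{m-2}(q)=1$ and $\mu_{m-1}(q)=0$. Propositions \ref{prop:sum} and \ref{prop:mono} therefore give
\[
\E\,q[\lambda]\le(m-2)t+1 .
\]
By \eqref{eq:second}, $mt+\binom m2\le3(m-2)t+3$. This rearranges to
\[
(m-3)(m+2)\le4(m-3)t,
\]
so $t\ge(m+2)/4$.

On the other hand, Jensen's inequality and \eqref{eq:edge} give
\[
0<\frac1{n^2-t}\le\mu_0\Bigl(\frac1{n^2-c^2}\Bigr)\le\frac1m .
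\]
Hence $n^2\ge m+t\ge(5m+2)/4$, which is the claim. \qed

\subsection*{Part (c)}
Suppose that $N(5)\ge18$, and take $n=5$ and $m=18$. For $|c|\le4$ put
\[
G(c)=\frac{1008\,c^2}{25-c^2}.
\]
Its values at $|c|=0,1,2,3,4$ are $0,42,192,567,1792$. By \eqref{eq:edge},
\[
\mu_r(G)\le1008\Bigl(\frac{25}{18}-1\Bigr)=392\qquad\text{for all }r .
\]

We estimate $\mu_{15}$ separately. For $a\in\mathcal P_{15}$, the space $V_a$ is the regular representation of $S_3$. The eigenvalues of $J_a$ are $\pm1$ and $\pm2$, and the eigenspace for $2$ consists of the constant functions on $C_a$. Only two of the six elements of $C_a$ are $m$-cycles. By Cauchy--Schwarz, the projection of $f_a$ to the constants has squared norm at most $\frac13\|f_a\|^2$. By symmetry, $\mu_{15}$ has mass at most $2/3$ on $\{\pm2\}$, and the rest lies on $\{\pm1\}$. Thus
\[
\mu_{15}(G)\le142,\qquad \mu_{15}(q)\le3 .
\]

Using $\mu_{16}$ and $\mu_{17}$ from Lemma~\ref{lem:basic}, Propositions \ref{prop:sum} and \ref{prop:mono} give
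\[
\E\,G[\lambda]\le15\cdot392+142+42=6064,\qquad
\E\,q[\lambda]\le15\,\mu_0(q)+4 .
\]
By \eqref{eq:second}, $18\,\mu_0(q)=3\,\E\,q[\lambda]-153$. So the second inequality gives $\E\,q[\lambda]\ge247/3$.

Let $\kappa\vdash7$ be the complement of $\lambda$ in the $5\times5$ square, rotated by a half turn. The rotation negates contents, and $G$ and $q$ are even. Their sums over the whole square are $7340$ and $100$. Hence $\E\,G[\kappa]\ge1276$ and $\E\,q[\kappa]\le53/3$, and so
\begin{equation}\label{eq:five}
\E\bigl(G[\kappa]-105\,q[\kappa]\bigr)\ge1276-1855=-579 .
\end{equation}
Up to transposition, exactly six partitions of $7$ fit in the square:
\[
\begin{array}{c|rrr}
\kappa&G[\kappa]&q[\kappa]&G[\kappa]-105\,q[\kappa]\\ \hline
(5,2)&2635&31&-620\\
(5,1,1)&2827&35&-848\\
(4,3)&885&16&-795\\
(4,2,1)&1035&19&-960\\
(4,1,1,1)&1602&28&-1338\\
(3,3,1)&510&11&-645
\end{array}
\]
Every entry in the last column is less than $-579$, contradicting \eqref{eq:five}. Therefore $N(5)\le17$. \qed

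\end{document}
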